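\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\algnotext{EndFor}\algnotext{EndIf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Watch}{\mathsf{Watch}}
\newcommand{\Chk}{\mathsf{Check}}
\newcommand{\Real}{\mathsf{Real}}
\newcommand{\Fake}{\mathsf{Fake}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Est}{\mathsf{WindowEstimator}}

\title{The Space Complexity of Estimating\\ the Union of Delphic Sets in a Stream}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the space needed to $(\eps,\delta)$-approximate $|S_1\cup\dots\cup S_M|$ when the sets arrive in a stream and are accessed only through size, sampling and membership queries. For a universe of size $N$ and constant $\eps,\delta$, the known algorithms use about $\log N\cdot\min\{\log M,\log N\}$ bits, and it has been open whether $O(\log N)$ bits suffice.

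We give an algorithm that reduces the number of stored elements from $O(\log M)$ to $O((\log\log M)^2/\log\log\log M)$, and we prove a matching lower bound. For small constants $\eps,\delta$, for $M\le N^{O(1)}$, and with at most $N^{1/100}$ queries per set, the space complexity is
\[
\Theta\!\left(\log N\cdot\frac{(\log\log M)^2}{\log\log\log M}\right).
\]
We also obtain the tight dependence on $\eps$ outside a narrow range. Finally, we show that the best space bound valid for all stream lengths is $\Theta(\eps^{-2}\log(1/\delta)\log^2N)$. The lower bounds are unconditional and count bits. They make no assumption on what the algorithm stores.
\end{abstract}

\section{Introduction}

Many counting problems ask for the size of a union of sets that are too large to list. Meel, Vinodchandran and Chakraborty~\cite{MVC21} isolated three operations that make this feasible in one pass. A family of subsets of a universe $\Omega$ is \emph{Delphic} if, for every set $S$ in it, one can compute $|S|$, draw a uniform sample from $S$, and test membership in $S$, each in time $O(\log|\Omega|)$. Throughout, $N=|\Omega|$.

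\begin{problem}\label{prob}
A stream of at most $M$ Delphic sets $S_1,S_2,\dots$ is given. Only the current set can be accessed, and only by the three queries above. With probability at least $1-\delta$, output a number within a factor $1\pm\eps$ of $|\bigcup_tS_t|$.
\end{problem}

\subsubsection*{Motivation}
Problem~\ref{prob} covers the streaming versions of Klee's measure problem, test coverage estimation and DNF counting. Put $k=\eps^{-2}\log(1/\delta)$. The main theorem of~\cite{MVC21} gives space $O(\eps^{-2}\log(M/\delta)\log N)$, and the algorithm behind it in fact stores only $O(k+\log M)$ elements. Nandi et al.~\cite{NVG24} removed the dependence on $M$, with space $\tilde O(k\log^2N)$. If the right sampling rate were known in advance, $O(k)$ elements, or $O(k\log N)$ bits, would be enough. The natural question is whether this can be achieved without such knowledge, and if not, what the true cost is.

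\subsection{Our Results}
The answer is governed by the quantity
\[
\Phi=\frac{(\log\log M)^2}{\log(\eps^{-1}\log\log M)}.
\]

\begin{theorem}\label{thm:upper}
Let $\eps^{-2}\le\log M$, $\delta\le1/2$ and $R=k\Phi$. There is an algorithm, $\Est$, that solves Problem~\ref{prob} in worst-case space $O(R\log N+\log M\log(1/\delta))$. It makes $O(R)$ queries per set and has update time $O(R\log(NM))$.
\end{theorem}

The second term in the space bound pays for step counters. The three applications were shown to be Delphic in~\cite{MVC21}, so we obtain the following.

\begin{corollary}
The bounds of Theorem~\ref{thm:upper} hold for Klee's measure problem over $[\Delta]^d$ with $\log N=d\log\Delta$, for $t$-wise coverage of $n$-bit tests with $\log N=O(t\log n)$, and for DNF counting over $n$ variables with $\log N=n$.
\end{corollary}

In both lower bounds we assume that $N$ is large, that $N^{-1/300}\le\eps,\delta\le1/1000$, and that the algorithm works for every Delphic family with at most $q=\lfloor N^{1/100}\rfloor$ queries per set. Some limit on queries is needed, since otherwise each set can be listed and fed to a distinct-elements sketch~\cite{KNW10}.

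\begin{theorem}\label{thm:match}
Fix $\gamma>0$ and $C\ge1$. If $M\le N^C$ is large enough and $\eps^{-2}\le(\log M)^{1-\gamma}$, then Problem~\ref{prob} requires $\Omega(\eps^{-2}\Phi\log N)$ bits.
\end{theorem}

\begin{theorem}\label{thm:long}
If $M$ is at least a large enough constant times $k$, then Problem~\ref{prob} requires
\[
\Omega\!\left(k\log N\cdot\min\left\{\log\left(2+\frac{\log M}{k}\right),\ \log N\right\}\right)\text{ bits.}
\]
\end{theorem}

\begin{corollary}\label{cor:tight}
Under the assumptions above, the space complexity of Problem~\ref{prob} is
\begin{enumerate}
\item $\Theta(\eps^{-2}\Phi\log N)$ in the range of Theorem~\ref{thm:match}, for constant $\delta$;
\item $\Theta(k\log N)$ in the range of Theorem~\ref{thm:long}, when $\log M\le k$;
\item $\Theta(k\log^2N)$ when the stream length is unrestricted.
\end{enumerate}
\end{corollary}

The upper bounds here are Theorem~\ref{thm:upper}, the algorithm of~\cite{MVC21}, and Remark~\ref{rem:all}, respectively. In particular, $O(k\log N)$ bits do not suffice, even for polynomially long streams, and the quadratic dependence on $\log N$ in~\cite{NVG24} is necessary.

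\begin{remark}
Our lower bounds concern access by queries, as in Problem~\ref{prob}. They do not apply to algorithms that inspect a description of each set, such as the corners of a box. Nandi et al.~\cite{NVG24} showed that a lower bound of $\omega(\log N)$ against such algorithms would separate complexity classes.
\end{remark}

\subsection{Techniques}
This overview is informal. A sampler with small memory must at some point conclude that the union has grown and discard its finer samples. This step cannot be undone, and a long stream offers $M$ chances to take it by mistake. A test based on $m$ samples errs with probability about $2^{-m}$, which explains the $\log M$ in~\cite{MVC21}.

We design a test whose error is doubly exponentially small in its memory. A stored sample vouches for an earlier successful test, whose own samples have been released. Collecting $r$ such samples raises the error probability to the power $r$. After $h$ rounds of recursion, $O(rh)$ stored elements give error $2^{-r^h}$. The tests run on randomly chosen dyadic intervals, and each round loses a factor $\mathrm{poly}(r,\log M)$ in sensitivity. With $r^h\approx\log M$, we learn the size of the union up to a factor $2^{O(\Phi)}$, so only $O(\Phi)$ sampling rates need to be kept.

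For the lower bounds we build a \emph{real} block of sets with a large union, and a \emph{fake} block with a small union that occasionally looks real. After many fake blocks, the algorithm cannot be sure that a real-looking block is real. It must therefore keep its old samples. If the ratio of the two unions is $2^L$, this can be nested $L$ times, which forces $\Omega(kL)$ samples into memory. A simple pair of blocks gives Theorem~\ref{thm:long}. Theorem~\ref{thm:match} uses a recursive pair, in which real sub-blocks are hidden at random time scales.

\paragraph{Organization}
Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:alg} proves Theorem~\ref{thm:upper}. Section~\ref{sec:lower} proves Theorems~\ref{thm:long} and~\ref{thm:match}, and Section~\ref{sec:conc} lists what remains open.

\section{Related Work}\label{sec:related}
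The three queries go back to the work of Karp, Luby and Madras~\cite{KLM89} on the offline problem. Bringmann et al.~\cite{BLNRW25} proved that their $O(M/\eps^2)$ queries are optimal. That bound concerns queries rather than space.

In the streaming model, the rule of deleting stored elements that lie in the new set and then resampling is due to~\cite{MVC21}, and we use it throughout. Space independent of $M$ was first obtained in~\cite{MCV22}, with cubic dependence on $\log N$. It was improved in~\cite{NVG24}, which asks whether the quadratic dependence is needed. Keeping one bounded bucket for each sampling rate is also an idea from that paper. Our contribution on the algorithmic side is the test that decides which buckets to keep. Recent papers treat deletions and sliding windows~\cite{BBCW26} and fractional moments~\cite{BCGK26}. We know of no earlier space lower bound for Problem~\ref{prob} beyond those inherited from the distinct-elements problem.

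Several tools are borrowed. The doubly exponential error bound is in the spirit of witness trees in load balancing~\cite{Voc03}. Lemma~\ref{lem:plant} is the usual second-moment bound for mixtures~\cite{IS03}. Limiting what a short state can know about a random table is standard in the study of random oracles with advice~\cite{Unr07,DGK17}.

\section{Notations and Preliminaries}\label{sec:prelim}
Logarithms are to base two. For an interval $I$ of steps, let $F(I)=|\bigcup_{t\in I}S_t|$, and let $F$ be the size of the whole union. As in~\cite{MVC21}, arithmetic and biased coin flips take unit time. For distributions, $P\le C\cdot Q$ is meant pointwise, and \emph{distance} means total variation distance.

An \emph{item} is a pair $(t,x)$ with $x\in S_t$. It is \emph{born} at $t$, and is \emph{alive} at $u\ge t$ if $x\notin S_{t+1}\cup\dots\cup S_u$. Exactly $F(I)$ items born in $I$ are alive at the last step of $I$. Our algorithm stores an item as its element $x$, and begins each step by deleting the stored items that are no longer alive. A \emph{$p$-draw} at step $t$, where $p|S_t|\le1$, returns a uniform item born at $t$ with probability $p|S_t|$, and nothing otherwise. Thus each item is drawn with probability $p$.

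In the lower bounds, an \emph{$s$-bit algorithm} carries a state of $s$ bits from one set to the next. The step number, a public random string and all computation within a step are free. We may assume that each step begins with $q$ samples and continues with at most $q$ membership queries.

\begin{lemma}[Planting]\label{lem:plant}
Consider a random process with law $\mu$ and $B$ designated rounds. Let $\mu_i$ be obtained by replacing the conditional law of the $i$-th of these rounds, given the past, with one that is at most $C$ times as large. Then $\frac1B\sum_i\mu_i$ is within distance $\sqrt{C/B}$ of $\mu$.
\end{lemma}
\begin{proof}
The density $Y_i=d\mu_i/d\mu$ is determined at the end of round $i$, is at most $C$, and has mean $1$ given the past. So the variables $Y_i-1$ are orthogonal, and $\mathbb E[(\frac1B\sum_iY_i-1)^2]\le C/B$. Apply Cauchy--Schwarz.
\end{proof}

\begin{lemma}[Coin]\label{lem:coin}
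There is a constant $c_0>0$ with the following property for $\eps,\delta\le1/1000$. Suppose that a procedure identifies the bias $\theta\in\{\frac12\pm10\eps\}$ of a coin, with error at most $4\delta$ for both values. Then for $\theta=\frac12+10\eps$ it makes more than $c_0k$ flips with probability at least $1/2$.
\end{lemma}
\begin{proof}
Otherwise, the event that it makes at most $c_0k$ flips and reports the larger bias has probability at least $0.49$ under that bias, and at most $4\delta$ under the other. The relative entropy between the two laws of $\lfloor c_0k\rfloor$ flips is then at least $0.49\log(1/(4\delta))-1=\Omega(\log(1/\delta))$. But it is $O(\eps^2c_0k)$, which is a contradiction for small $c_0$.
\end{proof}

\begin{lemma}[Guessing]\label{lem:guess}
A table has $a$ independent entries, each taking any given value with probability at most $1/W$. A procedure with independent coins makes $b$ adaptive guesses and learns which entries equal each guess. It finds $y$ entries with probability at most $(ab/W)^y$.
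\end{lemma}
\begin{proof}
Fix the coins, and record the first $y$ entries found together with the indices of the guesses that found them. There are at most $(ab)^y$ records. Each determines the values of $y$ entries, so it occurs with probability at most $W^{-y}$.
\end{proof}

\section{The Algorithm}\label{sec:alg}
We may assume that $\ell=\lceil\log M\rceil\ge40$, $\eps\le1/2$ and $F\ge1$. Set
\[
r=\lceil\eps^{-2}\log\ell\rceil,\qquad h=\lceil\log(2\ell)/\log r\rceil.
\]
Since $r\le\ell^2$, we have $h\log\ell=\Theta(\Phi)$, $\log(1/\eps)=O(\Phi)$ and $hr=O(\eps^{-2}\Phi)$.

\subsection{Detecting Growth}
Fix a \emph{guess} $n\ge1$ and let $\Lambda_i=n(r\ell^6)^i$. We define two procedures. Each runs on an interval $J$ whose length is a power of two, at most $2^\ell$, and whose sets all have size at most $n$. The dyadic subintervals of $J$ are those obtained by repeated halving. We write $I^-$ and $I^+$ for the first and second halves of $I$.

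The procedure $\Watch_i(J)$ is \emph{on} or \emph{off} at each step, and $\Chk_i(J)$ accepts or rejects at the end of $J$. All calls use independent coins, and $\Watch_0$ is always on.

\begin{description}
\item[$\Chk_i(J)$, $i\ge0$.] Run $\Watch_i(J)$ and keep one register. At every step make a $1/(8\Lambda_i)$-draw. Store its result if $\Watch_i$ is on and the register is empty. Accept if the register is nonempty at the end of $J$.
\item[$\Watch_i(J)$, $i\ge1$.] Keep one register and a buffer $\mathcal Z$. Mark each dyadic subinterval of length at least $2$ independently with probability $\ell^{-3}$. On each maximal marked interval $I$, do the following.
\begin{enumerate}
\item Run $\Chk_{i-1}(I^-)$.
\item At every step of $I^+$ make a $p_i$-draw, where $p_i=1/(2\ell\Lambda_{i-1})$. Store its result if the check accepted and the register is empty.
\item At the end of $I$, empty the register, adding its item to $\mathcal Z$ if $|\mathcal Z|<r$.
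\end{enumerate}
The procedure is on at a step if $|\mathcal Z|=r$ just after the deletions of that step.
\end{description}

Items leave $\mathcal Z$ only when they die. In particular, a burst of new samples never evicts an old one.

\begin{lemma}\label{lem:sound}
If $F(J)\le n$ and $i\ge1$, then $\Watch_i(J)$ is on at any fixed step with probability at most $2^{-r^i}$.
\end{lemma}
\begin{proof}
Let $\omega_i$ be the largest probability, over such $J$ and all steps, that $\Watch_i$ is on. Let $\alpha_i$ be the largest probability that $\Chk_i$ accepts. Acceptance requires one of the at most $n$ items alive at the end to be drawn while $\Watch_i$ is on. Hence $\alpha_i\le\omega_in/(8\Lambda_i)\le\omega_i/2$, and $\alpha_0\le1/2$.

Now fix the marks of $\Watch_i$ and a step $t$. For a maximal marked interval $I$ ending before $t$, let $E_I$ be the event that its check accepts and that some item drawn in $I^+$ is alive at $t$. These events are independent, and $\sum_I\Pr[E_I]\le\alpha_{i-1}p_in\le\alpha_{i-1}$. Being on at $t$ requires $r$ of them. So $\omega_i\le\alpha_{i-1}^r$, and the lemma follows by induction.
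\end{proof}

\begin{lemma}\label{lem:complete}
For every $i\ge0$ the following hold.
\begin{enumerate}
\item[(a)] If $A$ is a set of items born in $J$ and alive at a common step $u\in J$, then
\[
\sum_{a\in A}\Pr[\Watch_i(J)\text{ is off at the birth of }a]\le\ell^{-2}|A|+\Lambda_i/8.
\]
\item[(b)] If $F(J)\ge\Lambda_i$, then $\Chk_i(J)$ accepts with probability at least $1/16$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is trivial for $i=0$. We prove two implications.

\emph{Part (a) for $i$ implies part (b) for $i$.} Let $J'$ be the shortest suffix of $J$ with $F(J')\ge\Lambda_i$, and let $U$ be the union of its sets. Then $|U|\le\Lambda_i+n\le2\Lambda_i$. Let $A$ be the set of $|U|$ items born in $J'$ and alive at its end.

Call $a\in A$ \emph{crowded} if some item drawn earlier by $\Chk_i$ has its element in $U$ and is alive at the birth of $a$. At most $|U|$ items qualify, so this has probability at most $1/4$. Suppose that $a$ is drawn, is not crowded, and finds $\Watch_i$ on. Then either $a$ is stored, or the register holds an element outside $U$. In both cases the content of the register survives and the check accepts. These events are disjoint for different $a$, because a drawn item of $A$ crowds all later ones. So the acceptance probability is at least
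\[
\frac1{8\Lambda_i}\left(\Big(\frac34-\ell^{-2}\Big)|A|-\frac{\Lambda_i}8\right)\ge\frac1{16}.
\]

\emph{Part (b) for $i-1$ implies part (a) for $i$.} Let $a\in A$ be born at $t$. The steps of $J$ before $t$ are partitioned by the at most $\ell$ intervals $I^-$ with $I$ dyadic and $t\in I^+$. Call $a$ \emph{early} if all of them have $F(I^-)<\Lambda_{i-1}$. All early items are alive at the birth of the last one, so there are at most $\ell\Lambda_{i-1}+n$ of them.

If $a$ is not early, let $I$ be the shortest such interval with $F(I^-)\ge\Lambda_{i-1}$. The sets of $I^+$ before $t$ have a union of size at most $\ell\Lambda_{i-1}$. Hence, with probability at least $1/2$, none of their drawn items is alive at $t$.

Let $O_a$ be the event that no dyadic interval strictly containing $I$ is marked, and that fewer than $r$ of the items in $\mathcal Z$ at the start of $I$ are alive at $t$. Since live items never leave $\mathcal Z$,
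\[
\Pr[\Watch_i\text{ is off at }t]\le\ell\cdot\ell^{-3}+\Pr[O_a].
\]
The event $O_a$ is independent of the coins used on $I$, including its mark. Given $O_a$, with probability at least $\ell^{-3}\cdot\frac1{16}\cdot\frac12\cdot p_i$, the interval $I$ is marked, its check accepts, the register is empty at $t$, and $a$ is drawn. There is then room for $a$ in $\mathcal Z$ when $I$ ends, so $a$ is in the register or in $\mathcal Z$ at step $u$. These hold at most $r+1$ items, and therefore
\[
\sum_{a\text{ not early}}\Pr[O_a]\le\frac{32\ell^3(r+1)}{p_i}\le128\,r\ell^4\Lambda_{i-1}.
\]
Adding the early items gives at most $129\,r\ell^4\Lambda_{i-1}\le\Lambda_i/8$.
\end{proof}

\subsection{Estimating the Union}
Let $\lambda=4\ell^2(r\ell^6)^h$ and $\kappa=\lceil1000/\eps^2\rceil$. Algorithm~\ref{alg} maintains a guess $n$, and a bucket $\mathcal X_\nu$ for each power of two $\nu$, possibly fractional, in a window around $n$. To \emph{restart} is to begin a fresh run of $\Watch_h$, with the current guess, on the next $2^\ell$ sets that it is given.

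\begin{algorithm}
\caption{$\Est$ (constant success probability)}\label{alg}
\begin{algorithmic}[1]
\State $n\gets1$; restart
\For{each set $S_t$}
\If{$|S_t|>n$} $n\gets2^{\lceil\log|S_t|\rceil}$; restart\label{line:size}
\EndIf
\State Keep exactly the buckets $\mathcal X_\nu$ with $n/8\le\nu\le4\lambda n/\eps$; new ones start empty
\For{each bucket $\mathcal X_\nu$ (a multiset)}
\State Delete from $\mathcal X_\nu$ the elements of $S_t$
\State Make $8\kappa$ independent $1/(8\nu)$-draws
\If{$|\mathcal X_\nu|<16\kappa$} add all their results to $\mathcal X_\nu$
\EndIf
\EndFor
\State Give $S_t$ to $\Watch_h$
\If{$\Watch_h$ is on} $n\gets2n$; restart
\EndIf
\EndFor
\State Output $|\mathcal X_\nu|\,\nu/\kappa$ for the largest $\nu$ with $|\mathcal X_\nu|\ge\kappa$, or $0$ if there is none
\end{algorithmic}
\end{algorithm}

The \emph{guess at a step} is the value of $n$ after line~\ref{line:size}.

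\begin{lemma}\label{lem:window}
With probability at least $1-2^{-\ell}$, we have $n<2F$ throughout. For each fixed $\nu>0$, with probability at least $1-2/\ell$, the sets arriving while the guess is below $\nu$ have a union of size at most $\lambda\nu$.
\end{lemma}
\begin{proof}
To reach $2F$, the guess must be doubled from the least power of two that is at least $F$. By Lemma~\ref{lem:sound}, this has probability at most $M2^{-r^h}\le2^{-\ell}$.

For the second claim, the steps with guess at most $\nu/M$ contribute at most $\nu$ elements. There are at most $\ell$ other guesses below $\nu$. Condition on the step at which one such guess $n$ begins. Let $u$ be the first step at which the union since then reaches $\ell^2\Lambda_h$. If there is no such step, or if a set larger than $n$ arrives by then, this guess contributes at most $\ell^2\Lambda_h$ elements.

Otherwise, apply Lemma~\ref{lem:complete}(a) to the items born since the restart and alive at $u$. For one of them, $\Watch_h$ is off at its birth with probability at most $2\ell^{-2}$. So, except with this probability, the guess changes by the end of step $u$, and contributes at most $\ell^2\Lambda_h+n$ elements. A union bound and a geometric sum finish the proof.
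\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\nu^*$ be the power of two with $2\le F/\nu^*<4$. Condition on a sequence of guesses for which both conclusions of Lemma~\ref{lem:window} hold, the second with $\nu=\eps\nu^*/\lambda$. This does not affect the draws of the buckets. The buckets $\nu^*,2\nu^*,4\nu^*$ are then never discarded, and the sets arriving before they are opened cover at most $\eps F/2$ elements.

Let $Y_\nu$ be the number of draws for bucket $\nu$, added or not, whose results are alive at the end. It is a sum of independent indicators with mean at most $\mu_\nu=\kappa F/\nu$, and $|\mathcal X_\nu|\le Y_\nu$.

For the three buckets above, $\kappa/2\le\mu_\nu<4\kappa$ and $\mathbb E[Y_\nu]\ge(1-\eps/2)\mu_\nu$. By Chebyshev's inequality, $|Y_\nu-\mu_\nu|\le\eps\mu_\nu$ except with probability $8/(\eps^2\kappa)\le0.008$. The draws of a step are refused only if at least $16\kappa$ earlier draws are alive. This event is independent of the draws of that step, and by the Chernoff bound it has probability at most $(e/4)^{16\kappa}\le e^{-6\kappa}$. So the expected value of $Y_\nu-|\mathcal X_\nu|$ is at most $4\kappa e^{-6\kappa}$.

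For $\nu\ge8\nu^*$ we have $\mu_\nu<\kappa/2$, so $\Pr[Y_\nu\ge\kappa]\le4\mu_\nu/\kappa^2$. These probabilities sum to at most $4/\kappa$.

Altogether, with probability at least $3/4$, the three buckets give $(1\pm\eps)$-estimates, $|\mathcal X_{\nu^*}|\ge\kappa$, and every higher bucket has fewer than $\kappa$ items. The output is then correct. The median of $O(\log(1/\delta))$ copies has error probability at most $\delta$.

\emph{Space and update time.} A copy has $O(\log(\lambda/\eps))=O(\Phi)$ buckets, each with at most $24\kappa$ elements. For each $i$, at most one call of $\Watch_i$ and one of $\Chk_i$ are running. Together they hold $O(r)$ elements and $O(\log\ell)$ control bits. All calls share one $\ell$-bit counter, and we may abort if $n>2N$. A step makes $O(\kappa\Phi+hr)=O(\eps^{-2}\Phi)$ queries. Marks are drawn when their intervals begin, which takes at most $h\ell$ coin flips per step. The stated bounds follow.
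\end{proof}

\begin{remark}\label{rem:all}
Omit $\Watch_h$, and keep all buckets with $n/8\le\nu\le2N$ from the start. The same proof gives space $O(k\log^2N)$ and $O(k\log N)$ queries per set, for every $M$. Up to lower-order factors, this is the bound of~\cite{NVG24}.
\end{remark}

\section{The Lower Bounds}\label{sec:lower}

\subsection{The Hard Streams}\label{sec:streams}
Let $W=\lfloor N^{1/3}\rfloor$, and let $L\ge1$ satisfy $2^L\le N^{1/100}$. We use the points $(i,w,v)$ with \emph{level} $i\in[L]$, \emph{column} $w\in[2^iW]$ and value $v\in[W]$. There are at most $N$ of them. Each step has a level $i$ and assigns an abstract name $\xi(w)$, called a \emph{cell}, to every column of that level. The set it presents is
\[
\{(i,w,f(i,w,\xi(w))):w\in[2^iW]\},
\]
where all values of $f$ are independent and uniform in $[W]$. Such sets, stored as tables, form a Delphic family.

A \emph{gadget} is a random sequence of $T$ steps at one level. It first draws some \emph{shared randomness}. Given this, the columns receive independent, identically distributed sequences of cells. We need a pair of gadgets with parameters $2^{L+1}K\le G\le\min\{T,N^{0.02}\}$.
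\begin{itemize}
\item The \emph{fake} gadget uses cells from a \emph{pool} of $K$ cells. All fake gadgets of a level share the same pool.
\item The \emph{real} gadget uses at most $2G$ cells, none of them in the pool. Among these are $G$ \emph{tested} cells. Each tested cell occurs in exactly one step, where it is assigned to all columns.
\end{itemize}

Let $\Tree_{L+1}$ be empty. Let $\Tree_i$ consist of $B$ independent repetitions of a fake gadget of level $i$ followed by $\Tree_{i+1}$, the \emph{subtree} of that gadget. Choose a uniformly random \emph{path}, that is, one gadget at each level, each in the subtree of the previous one.

For $j\in[L]$ and $\theta\in\{\frac12\pm10\eps\}$, \emph{world} $(j,\theta)$ is the following stream. Run $\Tree_1$, with the path gadgets of levels $1,\dots,j$ replaced by real ones. Stop at the end of the subtree of the path gadget of level $j$. Then run the \emph{test}, which has one step of level $j$ for each tested cell $\xi$ of that gadget. In this step, each column independently receives $\xi$ with probability $\theta$, and a new cell otherwise. The stream has at most $3TB^L$ sets. Let $\sigma$ consist of the path and all shared randomness.

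\begin{observation}\label{obs:test}
In world $(j,\theta)$, the output of a correct algorithm, together with $j$ and $\sigma$, determines $\theta$ with error probability at most $2\delta$.
\end{observation}
\begin{proof}
Put $Q=2^jWG$, and count the triples (level, column, cell) that occur. Before the test there are at most $\sum_{i\le j}2^iW\cdot2G+2^{L+1}WK\le5Q$ of them. Let $P(\sigma)$ be their expected number given $\sigma$. The test adds $\mathrm{Bin}(Q,1-\theta)$ more.

Given $\sigma$, the columns are independent and each uses at most $4G$ cells. By Chebyshev's inequality, the total is within $\eps Q/2$ of its mean except with probability $O(2^L/(\eps^2W))$. By Markov's inequality, coincidences among the values of $f$ reduce it by at most $\eps Q/2$, except with probability $O(2^LG/(\eps W))$. These two probabilities sum to less than $\delta$. Since the union has size at most $6Q$, a correct output is then within $7\eps Q$ of $P(\sigma)+(1-\theta)Q$. This determines $\theta$.
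\end{proof}

\subsection{Streams of Any Length}
\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $m=\lceil kL\rceil$, $K=2m$ and $T=G=2^{L+1}K$. In the fake gadget, every column receives an independent uniform pool cell at every step. The real gadget uses a new cell at every step. Take $B=2^T\lceil L/\delta\rceil^2$, or $B=1$ if $L=1$.

The streams have length $2^{O(kL^22^L)}$, and length $O(k)$ if $L=1$. It therefore suffices to show that $s=\Omega(kL\log N)$. We may assume that $s\le\frac18m\log N$. Put $u=qT$, and note that $u\le N^{0.03}$ and $s\le N^{0.01}$. We modify world $(j,\theta)$ in four stages.

\emph{Stage 1: ideal answers.} In the real gadgets and in the test, answer each sampling query with a uniform point of the current level. Answer a membership query with ``yes'' if it names a sample of the current step, and otherwise with ``no''. There is one exception. In the test step for $\xi$, a query for a point that was sampled when $\xi$ first appeared is answered by a coin of bias $\theta$, flipped once per point. The two processes can be coupled until two of these samples share a column or a query guesses an unrevealed value of $f$. The distance is $O(Lu^2/W)$.

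\emph{Stage 2: silent gadgets.} A \emph{silent} gadget draws its samples as a fake gadget does, but answers ``yes'' only for samples of the current step. For $i=1,\dots,j$, replace the path gadget of level $i$ by a silent one.

To bound the distance, condition on the public string, the path and the pool values of the other levels. The state before this gadget has at most $s$ bits of information about the pool values of level $i$, whose columns are independent. Take $\lfloor W/u\rfloor$ disjoint random groups of $u$ columns. By independence, the amounts of information about the groups sum to at most $s$. So the state has at most $2su/W$ bits of information about $u$ random distinct columns. By Pinsker's inequality, the joint law of the state and the samples changes by $O(\sqrt{su/W}+u^2/W)$. The pool of level $i$ is not used again, so the same bound holds for the rest of the process.

\emph{Stage 3: planting.} A \emph{muted} step is a fake step modified as follows. Draw the samples. Let $E$ be the set of pairs $(w,\xi)$, with $w$ an unsampled column and $\xi$ a pool cell, such that the algorithm would query $(i,w,f(i,w,\xi))$ if given silent answers. If $|E|\le m$, condition the step on $(w,\xi(w))\notin E$ for all $w$. This event has probability at least $1-m/K=1/2$. Hence the law of a muted gadget is at most $2^T$ times that of a fake one.

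For $i=j+1,\dots,L$ in turn, mute the path gadget of level $i$. Its position is uniform among $B$, and nothing in the process depended on this position before. By Lemma~\ref{lem:plant}, the total distance is at most $L\sqrt{2^T/B}\le\delta$.

\emph{Stage 4: muted gadgets are silent.} A muted step gives silent answers unless $|E|>m$. For a fixed starting state, the queries defining $E$ are independent of the pool values in unsampled columns. So $\Pr[|E|>m]\le(qK/W)^m\le N^{-m/4}$. A union bound over the $2^s$ states and the at most $LT$ steps shows that making these gadgets silent costs at most $LTN^{-m/8}$.

\emph{Counting.} Stages 1, 2 and 4 together cost less than $\delta$. So $\theta$ is still identified with error at most $4\delta$, and it now enters only through the coins of Stage 1. Take $\theta=\frac12+10\eps$. By Lemma~\ref{lem:coin}, with probability at least $1/2$, the test queries more than $c_0k$ samples from the path gadget of level $j$.

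All path gadgets are now silent. Hence, up to the end of the path gadget of level $L$, the modified process is the same for every $j$. Let $x$ be the state at that time, and run all $L$ continuations from $x$. With probability at least $1/3$, at least $L/4$ of them succeed in the above sense. They then find at least $y=\lceil c_0kL/4\rceil$ of the $Lu$ samples from the path gadgets.

Fix all randomness except the columns of these $Lu$ samples, which are independent and uniform. For a fixed $x$, the continuations access these samples only through the at most $Lu$ queries of the tests. Lemma~\ref{lem:guess} and a union bound over $x$ give
\[
1/3\le2^s(L^2u^2/W)^y\le2^sN^{-y/4}.
\]
Thus $s=\Omega(kL\log N)$.
\end{proof}

\subsection{Token Algorithms and a Recursive Gadget}
For Theorem~\ref{thm:match} we first work in a simpler model. An \emph{$m$-token algorithm} has unlimited memory and is told the level of each step, but it sees no points. At each step it may create a bounded number of \emph{samples}. Each sample has a column of its own, independent of all others given the shared randomness. A sample is \emph{hit} at a later step of its level if its column is again assigned the cell in which it was created.

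At the end of each step the algorithm keeps at most $m$ samples, its \emph{tokens}, and loses the others for good. It sees which of its tokens are hit. Its \emph{view} consists of its coins and these observations.

Let $D$ be a large integer, and let $m,h\ge1$ satisfy $(6m)^h\le\sqrt D$. Put $Z=(2D+2)D^4$. Both $\Real_0$ and $\Fake_0$ consist of one step with one cell. For $1\le i\le h$, the gadgets $\Real_i$ and $\Fake_i$ consist of $2^Z$ \emph{phases}, each running an independent gadget of index $i-1$. A \emph{region} is a separate copy of the cell set of $\Fake_{i-1}$.

\begin{description}
\item[Noise.] There are $2m$ \emph{home} regions and $2m$ \emph{scratch} regions. At the start, each column picks a uniform \emph{home channel} in $[Z]$. A \emph{noise phase} picks a shared channel $z\in[Z]$ with probability $2^{-z}$, and channel $0$ with the remaining probability. It then runs $\Fake_{i-1}$. Each column does so in a uniform home region if its home channel is $z$, and in a uniform scratch region otherwise.
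\item[Positions.] For $0\le j<D$, pick $g_j$ uniformly from the $D^4$ integers following $2(D-j)D^4$. Put $t_0=0$, and pick $t_{j+1}-t_j$ uniformly from the integers in $[2^{g_j},2^{g_j+1})$. These choices are shared and independent. Note that $g_{j-1}-g_j>D^4$ and $t_D-t_j<2^{g_j+2}$.
\item[$\Real_i$.] Each of the phases $t_1,\dots,t_D$ runs $\Real_{i-1}$ on its own new cells. All other phases are noise.
\item[$\Fake_i$.] Pick a shared uniform $2m$-subset $J\subseteq[D]$. Each phase $t_j$ with $j\in J$ runs $\Fake_{i-1}$ in its own region, one of $2m$ reserved for this purpose. All other phases are noise.
\end{description}

Both gadgets have length $2^{Zi}$. The gadget $\Fake_i$ has $(6m)^i$ cells, and $\Real_i$ has at most $D^i\sum_{a\le i}(6m/D)^a\le2D^i$ cells. The tested cells of $\Real_i$ are the $D^i$ cells of its copies of $\Real_0$.

\begin{lemma}\label{lem:gadget}
For $0\le i\le h$ and every $m$-token algorithm, there is a law $P'$ on views that is within distance $D^{i-m}$ of the view on $\Real_i$, and is at most $2^{c_i}$ times the law of the view on $\Fake_i$. Here $c_i\le(4m)^i\log D$.
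\end{lemma}
\begin{proof}
Fix the coins of the algorithm. We prove the statement with distance $\eta_i$, where
\[
c_0=\eta_0=0,\qquad c_i=2m(c_{i-1}+\log D)+1,\qquad \eta_i=D\eta_{i-1}+2D^{-m}.
\]
These satisfy the stated bounds. The case $i=0$ is trivial, so let $i\ge1$.

Within a phase in which no older token is hit, the algorithm acts as an $m$-token algorithm on a gadget of index $i-1$. Induction gives a law $P'$ for this phase, depending on the view so far. A \emph{special} phase is one whose view is drawn from this $P'$, which hits no older token, and whose own tokens are never hit afterwards. For $A\subseteq[D]$, let $\mathcal P_A$ be the process in which the phases $t_j$ with $j\in A$ are special and all others are noise. Then $\mathcal P=\mathcal P_{[D]}$ is within distance $D\eta_{i-1}$ of $\Real_i$.

\subsubsection*{Imitating a special phase}
From now on, the past includes the cells and home channels of the tokens. In a noise phase, consider the following three conditions.
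\begin{enumerate}
\item The channel is $z$. This has probability $2^{-z}$.
\item The column of each older token avoids the region containing that token. Given the first condition, this has probability at least $1/2$. Given both, the view of the phase is distributed as on $\Fake_{i-1}$.
\item All new tokens kept at the end of the phase have home channel $z$. Given the first two conditions and the view, this has probability at least $Z^{-m}$.
\end{enumerate}
A \emph{$z$-imitation} draws its view from $P'$, and everything else as in a noise phase conditioned on this view and the three conditions. Its law is at most $2^{z+1+c_{i-1}}Z^m\le2^{z+D}$ times that of a noise phase. It behaves exactly like a special phase until some later noise phase picks channel $z$.

\subsubsection*{Most special phases are dropped early}
Let $\rho_j$ be the last phase at whose start a token from phase $t_j$ is held, with $\rho_j=t_j$ if there is none. Call $j<D$ \emph{short} if $\rho_j\le t_j+2^{g_j-4D}$. The index $D$ is never called short. In $\mathcal P$, an index $j<D$ that is not short falls into one of three cases.

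\emph{Case 1: $\rho_j\ge t_D$.} This holds for at most $m$ indices, since there are only $m$ tokens.

\emph{Case 2: $\rho_j<t_{j+1}$.} Condition on the process through phase $t_j$, and continue it with noise only. The resulting value of $\rho_j$ is independent of $g_j$. Case 2 requires it to satisfy $g_j-4D<\log(\rho_j-t_j)<g_j+1$. So Case 2 has conditional probability at most $(4D+1)/D^4\le D^{-2}$. It is decided before phase $t_{j+1}$ begins. Hence it holds for $m$ or more indices with probability at most $\binom DmD^{-2m}\le D^{-m}$.

\emph{Case 3: $t_{j+1}\le\rho_j<t_D$.} We show that this has probability at most $3D2^{-D}$. Fix all the $g$'s and $t_1,\dots,t_j$. For $j<a<D$, replace phase $t_a$ by a $(g_a+D+2)$-imitation, and make phase $t_D$ noise. Each of these channels is picked between $t_a$ and $t_D$ with probability at most $2^{-D}$. So the view before phase $t_D$ changes by at most $D2^{-D}$. It remains to bound the probability of
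\begin{equation}\label{eq:case3}
t_{j+1}\le\rho_j<t_{j+1}+2^{g_{j+1}+2}.
\end{equation}
Turn the imitations into noise in the order $a=D-1,\dots,j+2$. Given the earlier positions, $t_a$ is uniform among $2^{g_{a-1}}$ phases that are otherwise noise, and \eqref{eq:case3} does not mention it. By Lemma~\ref{lem:plant}, each change costs at most $(2^{g_a+2D+2-g_{a-1}})^{1/2}\le2^{-D}$.

Finally, split the range of $t_{j+1}$ into windows of $2^{g_{j+1}+4D+2}$ phases, and condition on the window containing it. Event \eqref{eq:case3} implies that $\rho_j$ lies in this window or in the following one of the same length. By Lemma~\ref{lem:plant}, turning the last imitation into noise changes the probability of this by at most $2^{-D}$. After that, $\rho_j$ is independent of the window, so the probability is at most $2^{g_{j+1}+4D+3-g_j}\le2^{-D}$. Summing the errors gives the claimed bound.

Thus, except with probability $D^{-m}+3D^22^{-D}$, there is a $2m$-subset $J\ni D$ of $[D]$ such that every index outside $J$ is short.

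\subsubsection*{Short phases can be removed}
Fix such a set $J$ and an event $E$ on views. For $A\supseteq J$, let $E_A$ be the event that $E$ holds and all indices in $A\setminus J$ are short. We claim that, for $j\in A\setminus J$,
\begin{equation}\label{eq:remove}
\mathcal P_A(E_A)\le\mathcal P_{A\setminus\{j\}}(E_{A\setminus\{j\}})+3\cdot2^{-D}.
\end{equation}
First replace phase $t_j$ by a $(g_j-3D)$-imitation. Its channel is picked in the next $2^{g_j-4D}$ phases with probability at most $2^{-D}$. If it is not picked and $j$ is short, the whole view is unchanged. We may now drop the requirement that $j$ be short, which leaves the event $E_{A\setminus\{j\}}$.

Condition on all the $g$'s and all positions except $t_j$. Then $t_j$ is uniform on the intersection of
\[
t_{j+1}-[2^{g_j},2^{g_j+1})\qquad\text{and}\qquad t_{j-1}+[2^{g_{j-1}},2^{g_{j-1}+1}).
\]
The intersection is the whole first interval unless $t_j$ is within $2^{g_j}$ of an end of the second. This exception has probability at most $2^{g_j+1-g_{j-1}}\le2^{-D}$. Otherwise, Lemma~\ref{lem:plant} turns the imitation into noise at cost $(2^{g_j-2D}/2^{g_j})^{1/2}=2^{-D}$. This proves \eqref{eq:remove}.

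\subsubsection*{Comparing with the fake gadget}
Applying \eqref{eq:remove} to all $j\notin J$ gives $\mathcal P(E_{[D]})\le\mathcal P_J(E)+3D2^{-D}$. By induction, the law of each of the $2m$ special phases of $\mathcal P_J$ is at most $2^{c_{i-1}}$ times that of $\Fake_{i-1}$ in a reserved region. So $\mathcal P_J(E)\le2^{2mc_{i-1}}\Pr_{\Fake_i}[E\mid J]$. Sum over the at most $D^{2m}$ sets $J$. Since $m\le\sqrt D$ and $D$ is large, we obtain
\[
\Pr_{\Real_i}[E]\le2^{c_i-1}\Pr_{\Fake_i}[E]+\eta_i\qquad\text{for every }E.
\]
Hence the pointwise minimum of the real law and $2^{c_i-1}$ times the fake law has mass at least $1-\eta_i$. Adding a multiple of the fake law to make up the missing mass gives the required law.
\end{proof}

We now insert these gadgets into Section~\ref{sec:streams}. Let $\delta=1/1000$ and
\[
D=\lfloor(C^{-1}\log M)^{1/9}\rfloor,\qquad m=\lceil\eps^{-2}\log^2D\rceil,\qquad h=\left\lfloor\frac{\log D}{2\log(6m)}\right\rfloor.
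\]
Assume for now that $h\ge2$. The real gadget is $\Real_h$, so $G=D^h$. The fake gadget runs $\Fake_h$, with each column in a uniformly chosen one of $2m$ copies of its cell set. Thus $K=2m(6m)^h\le D$. Take $L=\lfloor(h-1)\log D\rfloor-1$ and $B=2^{2D}$. Then $L=\Theta(\Phi)$ and $L\le\log^2D$. The streams have length at most $M'=2^{D^6}\le M$. Since $D^9\le\log N$, both $M'$ and $G$ are $N^{o(1)}$.

\begin{lemma}\label{lem:tokens}
Let $m_0\le m$. Suppose that in every world the output of an $m_0$-token algorithm, together with $j$ and $\sigma$, determines $\theta$ with error at most $4\delta$. Then $m_0\ge c_0kL/3$.
\end{lemma}
\begin{proof}
The test reveals at most one coin of bias $\theta$ for each token from the path gadget of level $j$, and nothing else about $\theta$. By Lemma~\ref{lem:coin}, with probability at least $1/2$, the algorithm holds more than $c_0k$ such tokens when the test of world $j$ begins.

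For $i=j+1,\dots,L$, replace the path gadget of level $i$ as follows. Draw its view from the law $P'$ of Lemma~\ref{lem:gadget}. Draw the rest as in a fake gadget, conditioned on this view and on the column of each older token avoiding the copy that contains it. This law is at most $2^{c_h+1}\le2^D$ times the fake one. By Lemma~\ref{lem:plant}, the total distance is at most $L2^{-D/2}$.

Let $\tau$ be the end of the path gadget of level $L$. After a path gadget, no other gadget of its level starts before $\tau$. Hence the view up to $\tau$ is within distance $LD^{h-m}=o(1)$ of the view in the process in which all path gadgets are real. This process does not depend on $j$. A token from the path gadget of level $j$ that is held at the test was also held at $\tau$. So in this one process, for each $j$, with probability at least $1/3$ the algorithm holds more than $c_0k$ tokens from that gadget at time $\tau$. Sum the expectations over $j$.
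\end{proof}

\subsection{From Bits to Tokens}
\begin{lemma}\label{lem:bits}
Let $\mathcal A$ be an $s$-bit algorithm, and suppose that $m_0=\lceil4s/\log N\rceil\le m$. There is an $m_0$-token algorithm whose output, jointly with $\sigma$, is within distance $o(1)$ of that of $\mathcal A$ in each of the worlds above.
\end{lemma}
\begin{proof}
Condition on the public string. In the \emph{ideal run}, each sampling query of $\mathcal A$ creates a sample, and returns a fresh uniform point of the current level as its \emph{name}. A membership query is answered ``yes'' if it names a sample of the current step, or an earlier sample that is now hit. Otherwise it is answered ``no''. This can be coupled with the true run until two samples share a column or a query guesses an unrevealed value of $f$. The distance is $O((M'q)^2/W)=o(1)$. A token algorithm can simulate the ideal run, provided it holds every earlier sample that $\mathcal A$ queries. We describe which samples it should hold.

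After step $t$, the law of the future depends on the past only through the state of $\mathcal A$, the names, and the following data.
\begin{itemize}
\item A \emph{shared state}. This consists of the world and the path, together with the kind, scales, positions, set $J$ and current channel of each of the nested gadgets in progress.
\item A \emph{label} for each old sample. This consists of its cell and the choices made by its column in the gadgets in progress. A label affects only the hits of its own sample.
\end{itemize}
The shared state and each label can be written with $D^7$ bits. Let $\mathcal U(x,t)$ be the experiment that picks all of them uniformly at random and continues the ideal run from state $x$. Invalid strings are interpreted arbitrarily. Say that it \emph{finds} an old sample if it queries its name. Let $H(x,t)$ be the set of old samples found with probability at least $\eta=N^{-1/20}$, given the names. After step $t$, in state $x_t$, the token algorithm keeps those of its samples that lie in $H(x_t,t)$. It gives up if $|H(x_t,t)|>m_0$.

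\emph{The sets $H(x,t)$ are small.} Fix $x$ and $t$. If $|H(x,t)|>m_0$, then $\lceil\ln(2m_0+2)/\eta\rceil$ independent runs of $\mathcal U(x,t)$ find $m_0+1$ samples with probability at least $1/2$. These runs access the names only by guessing them. Apply Lemma~\ref{lem:guess} with $a\le M'q$ and $b\le M'q\lceil\ln(2m_0+2)/\eta\rceil$, so that $ab/W\le N^{-1/4}$. This gives
\[
\Pr[|H(x,t)|>m_0]\le2N^{-(m_0+1)/4}.
\]
Summed over the $2^sM'$ pairs $(x,t)$, this is $o(1)$.

\emph{No other sample is queried.} Condition on the past at step $t$, with $|H(x_t,t)|\le m_0$. Suppose that the ideal run later queries an old sample outside $H(x_t,t)$. The first such sample is among the first $m_0+1$ old samples that it queries. Until then, the run depends on the shared state and on at most $m_0$ labels. The experiment $\mathcal U(x_t,t)$ picks all of these correctly with probability at least $1/\Gamma$, where $\Gamma=2^{D^7(m_0+1)}\le2^{D^8}=N^{o(1)}$. So each fixed sample outside $H(x_t,t)$ is the first such sample with probability at most $\Gamma\eta$. A union bound over samples and steps gives $M'^2q\,\Gamma\eta=o(1)$.
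\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:match}]
It suffices to treat $\delta=1/1000$. If $h<2$, then $\log m=\Omega(\log D)$, so $\Phi=O(\log\log M)$. Since $\eps^{-2}\le(\log M)^{1-\gamma}$, Theorem~\ref{thm:long} already gives the bound.

Let $h\ge2$ and $m_0=\lceil4s/\log N\rceil$. If $m_0>m$, then $m_0>\eps^{-2}L$. Otherwise, Observation~\ref{obs:test} and Lemmas~\ref{lem:bits} and~\ref{lem:tokens} give $m_0\ge c_0kL/3$. In both cases $s=\Omega(\eps^{-2}L\log N)=\Omega(\eps^{-2}\Phi\log N)$.
\end{proof}

\section{Conclusion and Future Outlook}\label{sec:conc}
The logarithmic dependence on the stream length in the number of stored elements can be reduced almost exponentially, but it cannot be removed. Corollary~\ref{cor:tight} gives the exact order of the space complexity in three regimes. Our bounds do not settle the following cases.

\begin{description}
\item[Remaining parameters] For constant $\delta$ and $M\le N^{O(1)}$, the bounds need not match when $(\log M)^{1-o(1)}\le\eps^{-2}=o(\log M)$. The gap there is at most a factor $O(\log\log M)$. We have also not determined the optimal dependence on $\delta$ in Theorem~\ref{thm:upper}, or the full transition between polynomial and unrestricted stream lengths.
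\item[Update time] Our algorithm makes $O(\eps^{-2}\Phi)$ queries per set for constant $\delta$, while the known lower bound is $\Omega(\eps^{-2})$~\cite{BLNRW25}. Can optimal space and $O(\eps^{-2})$ queries per set be achieved together?
\item[Explicit sets] Boxes and DNF terms come with descriptions, to which our lower bounds do not apply. Can these be used to reach $O(k\log N)$ bits with polylogarithmic update time?
\end{description}

\end{document}
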